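\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Mori dream spaces and intersections of divisors]{A characterization of Mori dream spaces by intersections of divisors}
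\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Mori dream spaces of arbitrary Picard number by the set-theoretic intersections of finitely many effective divisors.
We also extend Ito's sufficient condition from Picard number two to every Picard number, with an optimal bound, and construct examples.
\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

On a Mori dream space in the sense of Hu and Keel \cite{HK}, the minimal model program can be run for every divisor.
By \cite[Proposition 2.9]{HK}, a normal $\Q$-factorial projective variety $X$ with $\Pic(X)_{\Q}=N^1(X)_{\Q}$ is a Mori dream space exactly when its Cox ring is finitely generated.
It is usually hard to find the Cox ring or all the small modifications of $X$.
For Picard number two, Ito showed that a few effective divisors can be enough.

\begin{thm}[{\cite[Theorem 1.3]{It}}]\label{thm_ito}
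A normal $\Q$-factorial projective variety $X$ with $\Pic(X)_{\Q}=N^1(X)_{\Q}\cong\Q^2$ is a Mori dream space if it carries two lists of nonzero effective divisors with the following properties.
Each list has at most $\dim X$ members and has empty intersection, and the cones spanned by the two lists meet only at $0$.
\end{thm}

What is the corresponding statement for higher Picard number, and is there a criterion of this kind which is also necessary?
We answer both questions.
The first answer is as follows.

\begin{thm}\label{thm_count}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n$ and Picard number $\rho$ with $\Pic(X)_{\Q}=N^1(X)_{\Q}$.
Let $D_1,\ldots,D_N$ be effective divisors and let $A\in N^1(X)_{\R}$.
Assume that every nonzero linear form $\ell$ on $N^1(X)_{\R}$ with $\bigcap_{\ell(D_i)<0}D_i\neq\emptyset$ satisfies
\[
\ell(A)>0\qquad\text{and}\qquad \#\{\,i\mid \ell(D_i)\leq 0\,\}\leq n+\rho-2 .
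\]
Then $X$ is a Mori dream space and $\Eff(X)=\Cone(D_1,\ldots,D_N)$.
\end{thm}

Theorem \ref{thm_ito} is a special case (Example \ref{eg_ito}).
The bound is optimal: with $n+\rho-1$ in place of $n+\rho-2$, such divisors exist on every $X$ (Example \ref{eg_sharp}).

Apart from the dimension, these two theorems use only the linear relations among the classes of the divisors and the list of their empty intersections.
No criterion which uses only these data can be both necessary and sufficient, even for smooth varieties of Picard number two.

\begin{prop}\label{prop_nogo}
For each $n\geq3$, there are smooth projective $n$-folds $X,X'$ with Picard group $\Z^2$ such that $X$ is a Mori dream space, $X'$ is not, and the following holds.
For any nonzero effective divisors $D_1,\ldots,D_N$ on $X$, there are effective divisors $D'_1,\ldots,D'_N$ on $X'$ and an isomorphism $N^1(X)_{\Q}\to N^1(X')_{\Q}$ sending each $D_i$ to $D'_i$, such that for all $I\subset\{1,\ldots,N\}$
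\[
\bigcap_{i\in I}D_i=\emptyset\iff\bigcap_{i\in I}D'_i=\emptyset .
\]
In particular, the converses of Theorems \ref{thm_ito} and \ref{thm_count} are false.
\end{prop}

The missing information turns out to be the \emph{connected components} of the intersections.

\begin{defn}\label{def_frame}
Let $X$ be a normal projective variety of dimension $n\geq2$.
For a $p\times n$ matrix $(D_{ij})$ of effective divisors on $X$, let $F_j=\sum_{i=1}^pD_{ij}$ be the sum of the $j$-th column.
A \textit{frame} on $X$ consists of such a matrix and a closed subset $\Gamma\subset X$ such that
\begin{itemize}
\item[1)] all entries of the $i$-th row have the same class $L_i\in\Cl(X)_{\Q}$, and they are $\Q$-Cartier near $\Gamma$,
\item[2)] $\Gamma$ is a connected component of $F_1\cap\cdots\cap F_{n-1}$,
\item[3)] $\Gamma\cap F_n$ is finite and nonempty.
\end{itemize}
The \textit{cone} of the frame is $\Cone(L_1,\ldots,L_p)$.
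For $\emptyset\neq J\subset\{1,\ldots,p\}$, we set
\[
L_J=\sum_{i\in J}L_i,\qquad P_J=\Gamma\cap\bigcap_{j=1}^n\Big(\bigcup_{i\in J}D_{ij}\Big).
\]
\end{defn}

The following is our main result.

\begin{thm}\label{thm_main}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n\geq2$ with $\Pic(X)_{\Q}=N^1(X)_{\Q}$.
Then $X$ is a Mori dream space if and only if there is a nonempty finite set of frames on $X$ such that
\begin{itemize}
\item[a)] the union $C\subset N^1(X)_{\R}$ of their cones is convex,
\item[b)] in each frame, $P_J=\emptyset$ whenever $L_J$ lies on the boundary of $C$.
\end{itemize}
In this case $C=\Eff(X)$.
\end{thm}

No divisor is assumed to be nef, big or movable, and nothing is assumed about complete linear systems or birational models.
The connected components of $F_1\cap\cdots\cap F_{n-1}$ other than $\Gamma$ are arbitrary.
In fact we prove the criterion for all multisection rings containing a big divisor on any normal projective variety, with no assumption on $\Q$-factoriality or on $\Pic(X)$ (Theorem \ref{thm_general}).
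For one divisor, it reads as follows.

\begin{cor}\label{cor_big}
Let $L$ be a divisor on a normal projective variety $X$ of dimension $n\geq2$.
Then $L$ is big and $\bigoplus_{m\geq0}H^0(X,mL)$ is finitely generated if and only if there are $m>0$, members $F_1,\ldots,F_n\in|mL|$, and a connected component $\Gamma$ of $F_1\cap\cdots\cap F_{n-1}$ such that $L$ is $\Q$-Cartier near $\Gamma$ and $\Gamma\cap F_n$ is finite and nonempty.
\end{cor}

A refinement of Theorem \ref{thm_count} (Proposition \ref{prop_count}) gives the following examples.
The case $k=1$ is due to Oguiso, Ito and Ottem; see \cite[Corollary 1.4]{It} and \cite{Ot}.

\begin{cor}\label{cor_example}
Let $X\subset(\P^1)^k\times\P^n$, $n\geq3$, be defined by general forms $f_1,\ldots,f_k$, where $f_t$ has degree $a_t\geq2$ on the $t$-th factor $\P^1$, degree $b_t\geq1$ on $\P^n$, and degree $0$ on the other factors.
If $\sum_{t=1}^k(a_t-1)\leq n-1$, then $X$ is a smooth Mori dream space with Picard number $k+1$.
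\end{cor}

\begin{rem}
Let $D_1,\ldots,D_r$ be one of the lists in Theorem \ref{thm_ito}, ordered by slope, and let $L$ be a rational class strictly between $D_k$ and $D_{k+1}$.
The $\Q$-divisors $aD_i+bD_j$ of class $L$ with $i\leq k<j$ have common locus $(D_1\cap\cdots\cap D_k)\cup(D_{k+1}\cap\cdots\cap D_r)$.
Ito's hypothesis says that this union is disjoint.
This observation led to Definition \ref{def_frame}.
From \cite[Proposition 2.5]{It} we also take the idea of blowing up an ideal generated by the given divisors and showing that the exceptional divisor is contracted.
\end{rem}

\begin{rem}
For the blow-up of a weighted projective plane at a point, a criterion by two disjoint curves goes back to Huneke \cite{Hu} and Cutkosky \cite{Cu}.
The criteria for symbolic Rees algebras by analytic spread \cite{Oo}, \cite{Sc} are local relatives of Corollary \ref{cor_big}.
Theorem \ref{thm_ito} is applied to blow-ups of $\P^3$ in \cite{DZ}, and the hypersurfaces of \cite{It} are studied further in \cite{Ot}, \cite{De}, \cite{PIS}, \cite{HLU}.

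In the case of a variety embedded in a Mori dream space, Herrera, Laface and Ugaglia \cite{HLU}, extending \cite{Ha} and \cite{AL}, give an algorithm which terminates exactly when the Cox ring is finitely generated.
Their test is that the irrelevant locus of a normal candidate ring has codimension at least two.
We use the same principle for Theorem \ref{thm_count}, where the point is to bound this codimension without knowing any relation in the ring.
\end{rem}

\subsection*{Notation}
The ground field is $\C$, but Propositions \ref{prop_count}, \ref{prop_key}, \ref{prop_converse} and Theorem \ref{thm_general} hold, with the same proofs, over any algebraically closed field.
Divisors are Weil divisors, and their unions and intersections are those of their supports.
An intersection over the empty index set is the whole variety.
We write $\Eff(X)$ for the cone spanned by the effective classes, and we view $H^0(X,L)$ as a subspace of $\C(X)$.

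\section{Proofs of Theorems \ref{thm_count} and \ref{thm_main}}\label{section_proof}

Throughout this section, $X$ is a normal projective variety of dimension $n$.
Let $\Lambda$ be a finitely generated group of divisors which injects into $\Cl(X)_{\Q}$.
We set
\[
R(X,\Lambda)=\bigoplus_{L\in\Lambda}H^0(X,L).
\]
If $X$ is $\Q$-factorial and $\Lambda_{\Q}=\Pic(X)_{\Q}=N^1(X)_{\Q}$, then $R(X,\Lambda)$ is finitely generated if and only if $X$ is a Mori dream space \cite[Proposition 2.9]{HK}.
We use the following classical facts.

\begin{itemize}
\item[(F1)] A line bundle with finite base locus on a normal projective variety is semiample (\cite[Theorem 6.2]{Za}; see also \cite[Remark 2.1.32]{La}).
\item[(F2)] If $N_1,\ldots,N_p$ are globally generated line bundles on a projective variety $Z$, then $\bigoplus_{m_i\geq0}H^0(Z,\bigotimes_iN_i^{m_i})$ is finitely generated (Zariski; see \cite[Lemma 2.8]{HK}).
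\item[(F3)] If $N$ is ample on an irreducible projective variety $Z$, then the common zero set of at most $\dim Z-1$ sections of positive powers of $N$ is nonempty and connected \cite[Theorem 2.1]{FL}.
\item[(F4)] The integral closure of a finitely generated domain $S$ in a finitely generated field containing it is a finite $S$-module.
\end{itemize}

We begin with a refinement of Theorem \ref{thm_count}.

\begin{defn}\label{def_tau}
Let $X$ be as in Theorem \ref{thm_count}, and let $\Lambda$ consist of Cartier divisors, with $\Lambda_{\Q}=N^1(X)_{\Q}$.
Let $s_1,\ldots,s_N\in R(X,\Lambda)$ be nonzero homogeneous elements with zero divisors $D_1,\ldots,D_N$.
For a linear form $\ell$ on $N^1(X)_{\R}$, we set
\[
B(\ell)=\bigcap_{\ell(D_i)<0}D_i,\qquad \nu(\ell)=\#\{\,i\mid\ell(D_i)<0\,\}.
\]
For an irreducible component $B$ of $B(\ell)$, the restrictions $s_i|_B$ with $\ell(D_i)=0$ generate a subalgebra of the domain $\bigoplus_{L\in\Lambda}H^0(B,\calo_X(L)|_B)$.
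We denote by $\tau(\ell)$ the maximum of the transcendence degrees of these subalgebras.
\end{defn}

\begin{prop}\label{prop_count}
In the setting of Definition \ref{def_tau}, assume that there is $A\in N^1(X)_{\R}$ such that every $\ell\neq0$ with $B(\ell)\neq\emptyset$ satisfies
\[
\ell(A)>0\qquad\text{and}\qquad\nu(\ell)+\tau(\ell)\leq n+\rho-2.
\]
Then $R=R(X,\Lambda)$ is a finite module over $S=\C[s_1,\ldots,s_N]$.
In particular, $X$ is a Mori dream space and $\Eff(X)=\Cone(D_1,\ldots,D_N)$.
\end{prop}

\begin{proof}
Let $\widehat X=\Spec_X\bigoplus_{L\in\Lambda}\calo_X(L)$.
It is a torus bundle over $X$, hence a normal variety of dimension $n+\rho$, and $\calo(\widehat X)=R$.
Let $\overline S$ be the integral closure of $S$ in $\C(\widehat X)$.
It is contained in $R$, and it is finite over $S$ by (F4).
In Step 1, we show that $\widehat X$ is an open subset of $\overline X=\Spec\overline S$.
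In Step 2, we show that its complement contains no divisor.
Since $\overline X$ is normal, this gives $R=\overline S$.
A positive multiple of the degree of a nonzero homogeneous element integral over $S$ is a degree of $S$, so the description of $\Eff(X)$ follows as well.

\medskip\noindent
\textbf{Step 1.}
For $x\in X$, let $C_x=\Cone(D_i\mid x\notin D_i)$.
If $\ell\neq0$ is nonnegative on $C_x$, then $x\in B(\ell)$, and so $\ell(A)>0$.
Thus $A$ is an interior point of each of the finitely many cones $C_x$.
If $L\in\Lambda$ lies in $\bigcap_xC_x$, the monomials in the $s_i$ of degree $mL$ have no common zero for sufficiently divisible $m$.
Hence $\bigcap_xC_x$ consists of nef classes, and its interior consists of ample classes.

We can therefore choose an ample $A'\in\Lambda$, lying in no proper subspace spanned by some of the $D_i$, such that the monomials of degree $A'$ have no common zero.
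These monomials define a finite morphism to a projective space.
Let $g$ be one of them.
Then $X_g=(g\neq0)$ is affine, its preimage in $\widehat X$ is $\Spec R_g$, and $(R_g)_0=\calo(X_g)$ is finite over $(S_g)_0$.
Each graded piece $(R_g)_L=H^0(X_g,L)$ is finite over $(R_g)_0$.
The $s_i$ occurring in $g$ are units of $S_g$, and their degrees generate a subgroup of finite index in $\Lambda$ by the choice of $A'$.
Hence $R_g$ is finite over $S_g$, that is, $R_g=\overline S_g$.
Since the $X_g$ cover $X$, the morphism $\widehat X\to\overline X$ is an open immersion.

\medskip\noindent
\textbf{Step 2.}
Suppose that a prime divisor $\Delta\subset\overline X$ is disjoint from $\widehat X$, and let $v$ be its valuation.
The restriction of $v$ to $\C(X)$ has a center $\xi\in X$, possibly the generic point.
Choose generators $t^L$ of $\calo_X(L)$ near $\xi$, multiplicatively in $L\in\Lambda$, and view them as rational functions on $\widehat X$.
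Then $\ell(L)=v(t^L)$ defines a linear form.
If $\ell$ were zero, $v$ would be nonnegative on $\calo_{X,\xi}[t^L\mid L\in\Lambda]$ and would have a center on $\widehat X$.
So $\ell\neq0$.

Write $s_i=g_it^{\deg s_i}$, where $g_i\in\calo_{X,\xi}$ is a local equation of $D_i$.
Then
\begin{equation}\label{eq_val}
0\leq v(s_i)=v(g_i)+\ell(D_i),\qquad v(g_i)\geq0 .
\end{equation}
If $\ell(D_i)<0$, then $v(g_i)>0$, that is, $\xi\in D_i$.
Hence $\xi$ lies on an irreducible component $B$ of $B(\ell)$.

Since $\overline S$ is finite over $S$, there is a set $I$ of $\dim\Delta=n+\rho-1$ indices such that the $s_i|_\Delta$, $i\in I$, are algebraically independent.
For $i\in I$ we have $v(s_i)=0$, so $\ell(D_i)\leq0$ by (\ref{eq_val}).
Let $I_0=\{i\in I\mid\ell(D_i)=0\}$.
We claim that the $s_i|_B$, $i\in I_0$, are algebraically independent.
Otherwise they satisfy a nonzero polynomial $Q$ which is homogeneous of some degree $L\in\Lambda$, and $\ell(L)=0$.
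Then $Q(s)=gt^L$ with $g$ in the maximal ideal of $\calo_{X,\xi}$.
Thus $v(Q(s))>0$, which contradicts the independence on $\Delta$.
The claim gives
\[
n+\rho-1=\#(I\setminus I_0)+\#I_0\leq\nu(\ell)+\tau(\ell),
\]
contrary to the assumption.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_count}]
After replacing the $D_i$ by multiples, we are in the setting of Definition \ref{def_tau}.
Since $\tau(\ell)\leq\#\{i\mid\ell(D_i)=0\}$, Proposition \ref{prop_count} applies.
\end{proof}

From now on $n\geq2$, and $X$ need not be $\Q$-factorial.
A divisor $L$ is big if some $|mL|$ defines a birational map, or equivalently if $h^0(X,mL)$ grows like $m^n$ for divisible $m$.
The sum of a big divisor and an effective divisor is big.
If $L$ is big and $D$ is any divisor, then $|mL-D|\neq\emptyset$ for some $m>0$ by Kodaira's lemma, applied to the moving part of a multiple of $L$ on a birational model.
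Hence, if $\Lambda$ contains a big divisor, the big classes in $\Lambda_{\Q}$ are the rational interior points of the cone $\Eff(X,\Lambda)\subset\Lambda_{\R}$ spanned by the effective classes in $\Lambda$.

The next proposition is the heart of Theorem \ref{thm_main}.

\begin{prop}\label{prop_key}
Let $((D_{ij}),\Gamma)$ be a frame whose classes $L_1,\ldots,L_p$ lie in $\Lambda_{\Q}$, and let $\sigma$ be its cone.
Then
\begin{itemize}
\item the ring $\bigoplus_{L\in\sigma\cap\Lambda}H^0(X,L)$ is finitely generated,
\item $L_J$ is big if and only if $P_J\neq\emptyset$.
\end{itemize}
In particular, $L_1+\cdots+L_p$ is big.
\end{prop}

\begin{proof}
In Step 1, we blow up $X$ away from $\Gamma$ and obtain globally generated line bundles $M_i$.
In Step 2, we show that they contract everything lying over the other connected components to codimension at least two.
In Step 3, we compare sections.

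\medskip\noindent
\textbf{Step 1.}
After multiplying all $D_{ij}$ by a positive integer, we may assume that $L_i\in\Lambda$, that $L_i$ is Cartier near $\Gamma$, and that $D_{ij}$ is the zero divisor of a section $s_{ij}\in H^0(X,L_i)$.
Write
\[
F_1\cap\cdots\cap F_{n-1}=\Gamma\sqcup B,\qquad X^\circ=X\setminus B,\qquad P=\Gamma\cap F_n .
\]
Every point of $X^\circ\setminus P$ lies outside some $F_j$.
Hence $s_{i1},\ldots,s_{in}$ generate $\calo_X(L_i)$ on $X^\circ\setminus P$, and $\calo_X(L_i)$ is invertible on $X^\circ$.
Thus there is a coherent subsheaf $\calf_i\subset\calo_X(L_i)$ which equals $\calo_X(L_i)$ on $X^\circ$ and is generated by $s_{i1},\ldots,s_{in}$ on $X\setminus P$.

Let $\mu:Y\to X$ be the normalized blow-up of the fractional ideal $\calf_1\cdots\calf_p$.
It is an isomorphism over $X^\circ$, and we regard $X^\circ$ as an open subset of $Y$.
The fractional ideal $M_i=\calf_i\cdot\calo_Y$ is invertible, and its sections $s_{i1},\ldots,s_{in}$ generate it outside the finite set $P$.
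By (F1), $M_i$ is semiample.
Replacing $L_i,M_i,s_{ij}$ by $mL_i,M_i^m,s_{ij}^m$, we may assume that each $M_i$ is globally generated.
We have $M_i=\calo_X(L_i)$ on $X^\circ$, and $M_i\subset\calo_X(L_i)$ at every codimension one point of $X$.

\medskip\noindent
\textbf{Step 2.}
Let $\varphi:Y\to Z$ be the Stein factorization of the morphism defined by $M=\bigotimes_iM_i$.
Thus $Z$ is normal, $\varphi_*\calo_Y=\calo_Z$, and $M=\varphi^*N$ with $N$ ample.
The $M_i$ are nef, so each has degree zero on the curves contracted by $\varphi$.
Therefore the morphism defined by $M_i$ factors through $Z$, and $M_i=\varphi^*N_i$ with $N_i$ globally generated.

Let $G_j\subset Y$ and $H_j\subset Z$ be the zero sets of $\prod_is_{ij}\in H^0(Y,M)=H^0(Z,N)$.
Then $G_j=\varphi^{-1}(H_j)$ and $G_j\cap X^\circ=F_j\cap X^\circ$.
The set $G_1\cap\cdots\cap G_n$ is a union of fibers of $\varphi$, and it meets $X^\circ$ in the nonempty finite set $P$.
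Hence some fiber has an isolated point, and $\dim Z=n$.

By (F3), $H_1\cap\cdots\cap H_{n-1}$ is connected.
Since $\varphi$ has connected fibers, $G_1\cap\cdots\cap G_{n-1}$ is connected too.
Its intersection with $X^\circ$ is $\Gamma$, which is complete, so $\Gamma$ is both open and closed in it.
We conclude that
\begin{equation}\label{eq_gamma}
\varphi^{-1}(H_1\cap\cdots\cap H_{n-1})=G_1\cap\cdots\cap G_{n-1}=\Gamma\subset X^\circ .
\end{equation}
Thus the closed set $\varphi(Y\setminus X^\circ)$ misses the intersection of $n-1$ ample divisors, and its dimension is at most $n-2$.

\medskip\noindent
\textbf{Step 3.}
Let $Z^\circ=Z\setminus\varphi(Y\setminus X^\circ)$, so that $\varphi^{-1}(Z^\circ)\subset X^\circ$.
For $m_1,\ldots,m_p\geq0$, we have
\begin{align*}
H^0\big(Y,\textstyle\bigotimes_iM_i^{m_i}\big)&\subset H^0\big(X,\textstyle\sum_im_iL_i\big)\subset H^0\big(\varphi^{-1}(Z^\circ),\bigotimes_iM_i^{m_i}\big)\\
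&=H^0\big(Z^\circ,\textstyle\bigotimes_iN_i^{m_i}\big)=H^0\big(Z,\bigotimes_iN_i^{m_i}\big)=H^0\big(Y,\bigotimes_iM_i^{m_i}\big),
\end{align*}
because $Z$ is normal and $Z\setminus Z^\circ$ has codimension at least two.
So all these spaces coincide, and $\bigoplus_{m_i\geq0}H^0(X,\sum_im_iL_i)$ is finitely generated by (F2).
Its image in $\bigoplus_{L\in\sigma\cap\Lambda}H^0(X,L)$ contains a power of each homogeneous element.
The first assertion follows from (F4).

The same equalities show that $L_J$ is big if and only if the morphism $\psi$ defined by $\bigotimes_{i\in J}M_i$ has $n$-dimensional image.
Consider the $n$ sections $\prod_{i\in J}s_{ij}$, $1\leq j\leq n$, of this line bundle.
By (\ref{eq_gamma}), their common zero set lies in $P$, so it is the finite set $P_J$.
If $\dim\psi(Y)=n$, any $n$ hyperplanes meet on $\psi(Y)$, and so $P_J\neq\emptyset$.
If $\dim\psi(Y)<n$, every nonempty fiber of $\psi$ is infinite.
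Since $P_J$ is a union of fibers, it is then empty.
\end{proof}

For the converse, we use the standard structure of finitely generated rings of sections (cf.\ \cite[Lemma 1.6]{HK}, \cite[Section 4]{ELMNP}).
We include the arguments, since our divisors need not be $\Q$-Cartier.

\begin{prop}\label{prop_converse}
Assume that $\Lambda$ contains a big divisor and that $R(X,\Lambda)$ is finitely generated.
Then $\Eff(X,\Lambda)$ is a union of finitely many cones of frames with classes in $\Lambda$.
In each frame, we may take $\Gamma$ in the smooth locus of $X$, with one row for each extremal ray of the cone.
\end{prop}

\begin{proof}
Let $s_1,\ldots,s_N\in\C(X)$ be homogeneous generators, of nonzero degrees $w_1,\ldots,w_N$.
The cone $\Eff(X,\Lambda)=\Cone(w_1,\ldots,w_N)$ has nonempty interior.
It is strictly convex, since each $w_a$ has positive degree with respect to an ample divisor.
The hyperplanes spanned by subsets of $\{w_a\}$ cut it into finitely many closed rational polyhedral cones of full dimension.
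Let $\sigma$ be one of them.
If a cone spanned by some of the $w_a$ meets the interior of $\sigma$, then it contains $\sigma$.
We construct a frame with cone $\sigma$.

\medskip\noindent
\textbf{Step 1.}
Let $L_1,\ldots,L_p\in\Lambda$ generate the extremal rays of $\sigma$.
Their sum $L$ is an interior point of $\sigma$, so it is big.
After multiplying by a common integer, we may assume that the section rings of $L,L_1,\ldots,L_p$ are generated in degree one.
Take a birational morphism $\pi:W\to X$ from a normal projective variety on which $H^0(X,L)$ and the $H^0(X,L_i)$ generate invertible fractional ideals $M$ and $M_i$.
We show that $M=M_1\cdots M_p$.

Let $v$ be the valuation of a prime divisor on $W$.
For $\lambda\in\sigma$, put
\[
h(\lambda)=\min\Big\{\sum_ac_av(s_a)\ \Big|\ c_a\geq0,\ \sum_ac_aw_a=\lambda\Big\}.
\]
Each graded piece of $R(X,\Lambda)$ is spanned by monomials in the $s_a$.
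By generation in degree one, it follows that $v(M)=h(L)$ and $v(M_i)=h(L_i)$.
By linear programming duality, there is a linear form $\ell$ with $\ell(w_a)\leq v(s_a)$ for all $a$, such that $L$ lies in the cone spanned by the $w_a$ for which equality holds.
This cone contains $\sigma$, so $h=\ell$ on $\sigma$.
Hence $v(M)=\sum_iv(M_i)$, as required.

\medskip\noindent
\textbf{Step 2.}
Let $\varphi:W\to Z$ be the Stein factorization of the morphism defined by $M$.
It is birational, since $L$ is big.
As before, $M_i=\varphi^*N_i$ with $N_i$ globally generated, and $N=\bigotimes_iN_i$ is ample.
Let $X'\subset X$ be the set of smooth points over which $\pi$ is an isomorphism and at which all $|L_i|$ are free.
Set $W'=W\setminus\pi^{-1}(X')$.
We show that $\dim\varphi(W')\leq n-2$.

Let $E\subset W'$ be a prime divisor.
Either $E$ is $\pi$-exceptional, or $\pi(E)$ is a fixed component of some $|L_i|$, and hence of $|L|$ by Step 1.
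In both cases
\[
H^0(W,M^m(E))\subset H^0(X,mL)\subset H^0(W,M^m)\qquad\text{for all }m\geq1 .
\]
Since $N$ is ample, this gives $\varphi_*\calo_W(E)=\calo_Z$.
A birational morphism onto a normal variety is an isomorphism over the points of codimension one, so $\varphi(E)$ is not a divisor.

\medskip\noindent
\textbf{Step 3.}
Let $Z'\subset Z$ be the union of $\varphi(W')$ and the locus over which $\varphi$ is not an isomorphism.
Then $\dim Z'\leq n-2$, and $U=Z\setminus Z'$ is identified with an open subset of $X'$.
Choose general sections $s_{i1},\ldots,s_{in}$ of $H^0(Z,N_i)=H^0(X,L_i)$.
Let $H_{ij}\subset Z$ and $D_{ij}\subset X$ be their zero divisors, which agree on $U$.
Put $H_j=\sum_iH_{ij}\in|N|$.

By (F3), $\Gamma=H_1\cap\cdots\cap H_{n-1}$ is connected.
Since the $H_{ij}$ are general members of free linear systems, $\Gamma$ is disjoint from $Z'$ and $\Gamma\cap H_n$ is finite.
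The latter set is nonempty because $N$ is ample.
On $X$, the set $\Gamma=U\cap F_1\cap\cdots\cap F_{n-1}$ is complete, so it is a connected component of $F_1\cap\cdots\cap F_{n-1}$.
Thus $((D_{ij}),\Gamma)$ is a frame with cone $\sigma$.
\end{proof}

\begin{thm}\label{thm_general}
Let $X$ be a normal projective variety of dimension $n\geq2$.
Let $\Lambda$ be a finitely generated group of divisors which injects into $\Cl(X)_{\Q}$.
The following are equivalent.
\begin{itemize}
\item[i)] $\Lambda$ contains a big divisor and $R(X,\Lambda)$ is finitely generated.
\item[ii)] There is a nonempty finite set of frames with classes in $\Lambda_{\Q}$ such that the union $C$ of their cones is convex, and $P_J=\emptyset$ whenever $L_J$ lies on the boundary of $C$ in $\Lambda_{\R}$.
\end{itemize}
If {\rm ii)} holds, then $C=\Eff(X,\Lambda)$.
\end{thm}

\begin{proof}
Assume i), and take the frames of Proposition \ref{prop_converse}.
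Then $C=\Eff(X,\Lambda)$ is convex, and no class on its boundary is big.
Hence ii) follows from Proposition \ref{prop_key}.

Assume ii).
Then $C$ is a rational polyhedral cone contained in $\Eff(X,\Lambda)$.
It contains a big class $L'$ by Proposition \ref{prop_key}.
Suppose that an effective class $L''\in\Lambda$ lies outside $C$.
Let $L$ be the last point of $C$ on the segment from $L'$ to $L''$.
It is a rational boundary point of $C$, and it is big since $L\neq L''$.
In one of the frames, we can write $L=\sum_{i\in J}c_iL_i$ with rational $c_i>0$.
A supporting hyperplane of $C$ at $L$ contains these $L_i$, so $L_J$ lies on the boundary of $C$ and $P_J=\emptyset$.
On the other hand, $L_J$ is big, because $mL_J-L$ is effective for large $m$.
This contradicts Proposition \ref{prop_key}.

Hence $C=\Eff(X,\Lambda)$.
It follows that $R(X,\Lambda)$ is the sum of the subrings attached to the finitely many cones of the frames.
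Each of them is finitely generated by Proposition \ref{prop_key}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main} and Corollary \ref{cor_big}]
For the theorem, apply Theorem \ref{thm_general} with $\Lambda_{\Q}=N^1(X)_{\Q}$.
For the corollary, apply Propositions \ref{prop_key} and \ref{prop_converse} with $\Lambda=\Z L$ and $p=1$.
\end{proof}

\section{Examples}\label{section_example}

We start with three short examples, and then prove Corollary \ref{cor_example} and Proposition \ref{prop_nogo}.

\begin{eg}
Let $X$ be the blow-up of $\P^2$ at a point, with exceptional curve $E$.
Let $H,H'$ be the pullbacks of general lines, and let $G,G'$ be general fibers of $X\to\P^1$.
Then
\[
\begin{pmatrix}E&E\\H&H'\end{pmatrix}\ \text{with }\Gamma=H,\qquad
\begin{pmatrix}H&H'\\G&G'\end{pmatrix}\ \text{with }\Gamma=H\cup G
\]
are frames, and $C=\Cone(E,G)$.
Condition b) of Theorem \ref{thm_main} amounts to $H\cap E=G\cap G'=\emptyset$.
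\end{eg}

\begin{eg}\label{eg_ito}
Let $\{D_i\}$ and $\{D'_j\}$ be the two lists of Theorem \ref{thm_ito}.
Take $A$ strictly between their cones, so that $A$ is an interior point of every $\Cone(D_i,D'_j)$.
If the divisors on which $\ell\neq0$ is negative have a common point, then $\ell$ is nonnegative on some $D_i$ and on some $D'_j$.
Hence $\ell(A)>0$.
It follows that the divisors with $\ell\leq0$ all belong to the same list, so there are at most $n$ of them.
Thus Theorem \ref{thm_count} contains Theorem \ref{thm_ito}.
\end{eg}

\begin{eg}\label{eg_sharp}
Let $X$ be any variety as in the first sentence of Theorem \ref{thm_count}.
Take a basis $A_1,\ldots,A_\rho$ of $N^1(X)_{\Q}$ consisting of ample classes, and put $A=\sum_tA_t$.
Choose $n+1$ rational classes very close to each $A_t$, so that any $\rho$ of the $\rho(n+1)$ chosen classes are linearly independent.
Let the $D_i$ be general members of very ample multiples of these classes.
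Then any $n+1$ of the $D_i$ have empty intersection.

Suppose that $\ell\neq0$ and $B(\ell)\neq\emptyset$.
Then $\ell$ is negative on at most $n$ of the $D_i$ and vanishes on at most $\rho-1$ of them.
In particular, near each $A_t$ there is a chosen class with $\ell\geq0$.
These $\rho$ classes span a cone with $A$ in its interior, so $\ell(A)>0$.
Thus the hypothesis of Theorem \ref{thm_count} with the bound $n+\rho-1$ can be satisfied whether or not $X$ is a Mori dream space.
\end{eg}

\begin{proof}[\bf Proof of Corollary \ref{cor_example}]
Let $u_t,v_t$ be coordinates on the $t$-th factor $\P^1$, and write $f_t=\sum_{i=0}^{a_t}u_t^{a_t-i}v_t^if_{t,i}$.
Let $W_t\subset\P^n$ be the common zero set of the general forms $f_{t,0},\ldots,f_{t,a_t}$.
For $T\subset\{1,\ldots,k\}$, let $X_T\subset(\P^1)^T\times\P^n$ be defined by the $f_t$ with $t\in T$.
By Bertini's theorem, it is smooth of pure dimension $n$.
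The fiber of $q_T:X_T\to\P^n$ over $y$ has dimension $\#\{t\in T\mid y\in W_t\}$.
Since the $W_t$ have codimension $a_t+1\geq3$ and meet properly, we obtain
\begin{equation}\label{eq_dim}
\dim q_T^{-1}\Big(\bigcup_{t\in T}W_t\Big)\leq n-2,\qquad
\dim q_T^{-1}\Big(\bigcap_{t\in S}W_t\Big)\leq n-\sum_{t\in S}(a_t+1)
\end{equation}
for $S\cap T=\emptyset$, whenever these sets are nonempty.

\medskip\noindent
\textbf{Step 1.}
Let $H$ and $E_t$ be the hyperplane classes of the factors.
We show by induction on $\#T$ that $X_T$ is connected, that $H^1(X_T,\Q)=0$, and that $H$ and the $E_t$, $t\in T$, form a basis of $H^2(X_T,\Q)$.
For $s\notin T$, consider the smooth variety
\[
U=\Big(X_T\setminus q_T^{-1}\big(\textstyle\bigcup_{t\in T}W_t\big)\Big)\times\P^1
\]
of dimension $n+1\geq4$.
The forms of bidegree $(a_s,b_s)$ define a quasi-finite morphism from $U$ to a projective space.
For such a morphism, the inclusion of the preimage of a general hyperplane induces isomorphisms on $H^i$ for $i<\dim U-1$ \cite[Part II, Section 1.1]{GM}.
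This preimage is $U\cap X_{T\cup\{s\}}$.
By (\ref{eq_dim}), its complement in $X_{T\cup\{s\}}$ and the complement of $U$ in $X_T\times\P^1$ have codimension at least two.
Removing such subsets from smooth varieties does not change $H^i$ for $i\leq2$.
This completes the induction, since the assertions are invariant in smooth families.
Thus $\Pic(X)_{\Q}=N^1(X)_{\Q}$ has the basis $H,E_1,\ldots,E_k$, and $\rho=k+1$.

\medskip\noindent
\textbf{Step 2.}
Following \cite{It} and \cite{Ot}, for $1\leq i\leq a_t$ we set
\[
z_{t,i}=v_t^{-i}\sum_{j=0}^{i-1}u_t^{i-1-j}v_t^jf_{t,j}=-u_t^{-(a_t-i+1)}\sum_{j=i}^{a_t}u_t^{a_t-j}v_t^{j-i}f_{t,j}.
\]
The two expressions agree on $X_{\{t\}}$, and define a nonzero section of $b_tH-E_t$ there.
With $z_{t,0}=z_{t,a_t+1}=0$, we have $f_{t,i}=v_tz_{t,i+1}-u_tz_{t,i}$.
So the common zero set of $z_{t,1},\ldots,z_{t,a_t}$ lies over $W_t$.

We apply Proposition \ref{prop_count} to $A=H+\sum_tE_t$ and to the following sections on $X$: the coordinates of $\P^n$, all $u_t,v_t$, and all $z_{t,i}$ with $1\leq i\leq a_t$.
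Let $\ell\neq0$ satisfy $B(\ell)\neq\emptyset$.
The coordinates of a factor have no common zero, so $\ell(H)\geq0$ and $\ell(E_t)\geq0$.
Hence $\ell(A)>0$.
It remains to show that $\nu(\ell)+\tau(\ell)\leq n+k-1$.

Assume first that $\ell(H)>0$.
For each $t$, the form $\ell$ is positive on $E_t$ or on $b_tH-E_t$.
Since $a_t\geq2$, at most $\sum_ta_t\leq n+k-1$ of our sections have a degree with $\ell\leq0$.

Assume next that $\ell(H)=0$.
Let $S=\{t\mid\ell(E_t)>0\}$, which is nonempty, and let $T$ be its complement.
The sections with $\ell<0$ are the $z_{t,i}$ with $t\in S$.
Thus $\nu(\ell)=\sum_{t\in S}a_t$, and the image of $B(\ell)$ in $X_T$ lies over $\bigcap_{t\in S}W_t$.
The sections with $\ell=0$ are pulled back from $X_T$, and their degrees span a lattice of rank $1+\#T$.
So $\tau(\ell)$ is at most the dimension of this image plus $1+\#T$.
By (\ref{eq_dim}),
\[
\nu(\ell)+\tau(\ell)\leq\sum_{t\in S}a_t+n-\sum_{t\in S}(a_t+1)+1+\#T=n+k+1-2\,\#S\leq n+k-1 .\qedhere
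\]
\end{proof}

\begin{rem}
The proof shows that $\Eff(X)$ is spanned by the $2k$ classes $E_t$ and $b_tH-E_t$.
The canonical class is $\sum_t(a_t-2)E_t+(\sum_tb_t-n-1)H$.
It is ample if all $a_t\geq3$ and $\sum_tb_t\geq n+2$, and then $X$ is not log Fano.
\end{rem}

For Proposition \ref{prop_nogo}, we use a quadric bundle.
Fix $n\geq3$ and binary forms $p_i(u,v)$ of degree $2i$, $1\leq i\leq n-1$, whose product has no multiple factor.
Set
\[
R=\C[u,v,x_0,\ldots,x_n]\Big/\Big(x_0x_n+\sum_{i=1}^{n-1}p_ix_i^2\Big).
\]
We grade $R$ by $\deg u=\deg v=(1,0)$, $\deg x_0=(0,1)$, and $\deg x_i=(-n-i,1)$ for $1\leq i\leq n$.
Let $V_1=(u=v=0)$ and $V_2=(x_0=\cdots=x_n=0)$ in $\Spec R$.
Let $X$ be the quotient of $\widehat X=\Spec R\setminus(V_1\cup V_2)$ by the free action of $(\C^\times)^2$.
It is a hypersurface in a $\P^n$-bundle over $\P^1$.
We call a divisor \emph{vertical} if it is pulled back from $\P^1$, and \emph{horizontal} otherwise.

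\begin{lem}\label{lem_quadric}
This $X$ is a smooth Mori dream space with $\Pic(X)\cong\Z^2$.
Any $n$ or fewer horizontal effective divisors on $X$ have a common point.
Any $n-1$ or fewer have a common point on each fiber of $X\to\P^1$.
\end{lem}

\begin{proof}
At a singular point of $\widehat X$, we would have $x_0=x_n=0$ and $p_ix_i=0$ for $1\leq i\leq n-1$.
Then exactly one $x_i$ is nonzero, and the derivatives in $u,v$ show that $p_i$ has a multiple root.
Hence $X$ is smooth.

The polynomial $\sum_ip_ix_i^2$ is irreducible, so $x_0$ is a prime element of $R$.
Moreover, $R[x_0^{-1}]$ is a localization of a polynomial ring.
By Nagata's lemma, $R$ is factorial.
We have $\dim R=n+2$, $\dim V_1=n$ and $\dim V_2=2$.
Thus $\calo(\widehat X)=R$, the units on $\widehat X$ are constant, and $\Pic(\widehat X)=0$.
It follows that $\Pic(X)=\Z^2$ and that $R$ is the Cox ring of $X$.

A horizontal effective divisor is defined by a homogeneous element of $R$ of positive degree in the $x_i$.
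The last assertion follows, since the fibers are hypersurfaces in $\P^n$.
Now let $g_1,\ldots,g_r$ be such elements, with $r\leq n$, and suppose that they have no common zero on $\widehat X$.
Their zero set $V\subset\Spec R$ satisfies $V_2\subset V\subset V_1\cup V_2$.
The map $(a,b)\mapsto a+(2n+1)b$ gives a positive grading of $R$, and $\dim\Proj R=n+1$.
By (F3), the image of $V\setminus\{0\}$ in $\Proj R$ is connected.
Since $V_1\cap V_2=\{0\}$, we get $V\cap V_1=\{0\}$.

However, $V_1$ contains the $n+1$ coordinate axes of $x_0,\ldots,x_n$.
The degrees of these variables are pairwise nonproportional, so each $g_j$ vanishes identically on all but at most one of the axes.
Hence $V$ contains one of them, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop_nogo}]
Let $X$ be as in Lemma \ref{lem_quadric}.
Let $X'\subset\P^1\times\P^n$ be a very general hypersurface of bidegree $(n+1,2)$.
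It is smooth with Picard group $\Z^2$, and it is not a Mori dream space by \cite[Theorem 1.1]{Ot}.

Let $D_1,\ldots,D_N$ be given, and write $D_I=\bigcap_{i\in I}D_i$.
For each $I$ with $D_I\neq\emptyset$, choose $y_I\in D_I$.
Choose pairwise distinct points $y'_I\in X'$ such that $y_I$ and $y'_I$ have the same image in $\P^1$.
For a large integer $m$, let
\[
\theta(a,b)=\calo_{X'}\big(m(a+(2n+1)b),\,mb\big).
\]
This defines an isomorphism $N^1(X)_{\Q}\to N^1(X')_{\Q}$.
If $D_i$ is the pullback of a divisor $\delta$ on $\P^1$, let $D'_i$ be the pullback of $m\delta$.
If $D_i$ is horizontal, then $\theta(D_i)$ is the $m$-th power of an ample line bundle.
In this case, let $D'_i$ be general among the members of $|\theta(D_i)|$ through the points $y'_I$ with $i\in I$.
As $m$ is large, this system has no other base points.
By construction, $D_I\neq\emptyset$ implies $y'_I\in D'_I$.

Conversely, let $y'\in D'_J$.
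Suppose that $y'=y'_I$ for some $I$.
Then the horizontal indices in $J$ belong to $I$, and the vertical $D_j$ with $j\in J$ contain the fiber through $y_I$.
Hence $y_I\in D_J$.

Suppose that $y'$ is none of the $y'_I$.
By generality, $J$ has at most $n$ horizontal indices.
If $J$ also has a vertical index, then $y'$ lies on one of finitely many fibers which were fixed before the general choices.
In this case $J$ has at most $n-1$ horizontal indices, and the vertical $D_j$ with $j\in J$ share a fiber.
In both cases, $D_J\neq\emptyset$ by Lemma \ref{lem_quadric}.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[AL]{AL} M.~Artebani and A.~Laface, \textit{Hypersurfaces in Mori dream spaces}, J. Algebra \textbf{371} (2012), 26--37.

\bibitem[Cu]{Cu} S.~D.~Cutkosky, \textit{Symbolic algebras of monomial primes}, J. Reine Angew. Math. \textbf{416} (1991), 71--89.

\bibitem[De]{De} F.~A.~Denisi, \textit{Birational geometry of hypersurfaces in products of weighted projective spaces}, arXiv:2411.04673.

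\bibitem[DZ]{DZ} T.~Duarte Guerreiro and S.~Zikas, \textit{On Mori dreamness of blowups along space curves}, arXiv:2509.10148.

\bibitem[ELMNP]{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \textit{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[FL]{FL} W.~Fulton and R.~Lazarsfeld, \textit{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \textit{Stratified Morse theory}, Springer, 1988.

\bibitem[Ha]{Ha} J.~Hausen, \textit{Cox rings and combinatorics II}, Mosc. Math. J. \textbf{8} (2008), 711--757.

\bibitem[HLU]{HLU} C.~Herrera, A.~Laface and L.~Ugaglia, \textit{The Cox ring of an embedded variety}, arXiv:2411.17370.

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \textit{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

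\bibitem[Hu]{Hu} C.~Huneke, \textit{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

\bibitem[It]{It} A.~Ito, \textit{Examples of Mori dream spaces with Picard number two}, Manuscripta Math. \textbf{145} (2014), 243--254; arXiv:1304.8005.

\bibitem[La]{La} R.~Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Oo]{Oo} A.~Ooishi, \textit{Noetherian property of symbolic Rees algebras}, Hiroshima Math. J. \textbf{15} (1985), 581--584.

\bibitem[Ot]{Ot} J.~C.~Ottem, \textit{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. \textbf{280} (2015), 135--148.

\bibitem[PIS]{PIS} A.~Pollock, A.~Ito and B.~Szendr\H{o}i, \textit{On the Cox rings of some hypersurfaces}, arXiv:2504.07591.

\bibitem[Sc]{Sc} P.~Schenzel, \textit{Filtrations and Noetherian symbolic blow-up rings}, Proc. Amer. Math. Soc. \textbf{102} (1988), 817--822.

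\bibitem[Za]{Za} O.~Zariski, \textit{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
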